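\documentclass[11pt,reqno,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.4cm]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title[Covering theorems for convex bodies]{Sharp covering theorems and Solyanik estimates for convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Covering lemmas, convex bodies, Macbeath regions, maximal operators, Solyanik estimates}

\begin{document}
\begin{abstract}
Let $K\subset\mathbb R^n$ be a convex body, and let $v_K(\delta)$ be the relative volume of its smallest cap of relative width $\delta$. We show that the multiplicity needed to cover a finite union of homothets of $K$ by the $(1+\delta)$-dilates of a subfamily has order $\delta/v_K(\delta)$ on average, and pointwise up to a factor $\log(1/\delta)$. We remove the logarithm for all $C^{2,\beta}$ bodies, all $\ell^p$ balls and all polytopes. In particular, Mukherjee's bound $\delta^{-(n-1)/2}$ for Euclidean balls holds for every $C^{2,\beta}$ body, with no curvature hypothesis. That bound fails for a $C^2$ body, and a rounded cube requires the full logarithm. We deduce the sharp Solyanik estimate for every convex body. We also find the exact weak $(1,1)$ constant of the associated uncentered maximal operator, which is $2^n$ for balls.
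\end{abstract}

\maketitle

\section{Introduction}

In what follows $n\ge2$, $0<\delta<1/2$ and $\sigma=(n-1)/2$. A convex body is a bounded open convex set $K\subset\mathbb R^n$ with centroid at the origin; it need not be symmetric. Its homothets are the sets $L=c+rK$ with $r>0$, and $aL=c+arK$. We write $B(x,r)$ for open Euclidean balls, and $c_n,C_n$ for positive dimensional constants.

Let $N_K(\delta)$ be the least $N$ such that every finite family $\mathcal F$ of homothets of $K$ has a subfamily $\mathcal S$ with
\begin{equation}\label{eq:covering}
\bigcup_{L\in\mathcal F}L\subset\bigcup_{L\in\mathcal S}(1+\delta)L
\end{equation}
and $\sum_{L\in\mathcal S}\mathbf 1_L\le N$. For the Euclidean ball, Chanillo and Muckenhoupt \cite{CM} obtained $N_K(\delta)\le4^n\delta^{-n}$. After an improvement by Lu \cite{Lu}, Han and Lu \cite{HL} reached $C_n\delta^{-n/2}\log(1/\delta)$ and predicted the order $\delta^{-\sigma}$. Mukherjee \cite[Theorem~A]{Mu} recently confirmed this by means of an angular inequality specific to Euclidean balls.

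We treat arbitrary convex bodies. Call a linear functional $\ell$ \emph{normalized} if $\sup_K\ell=1$, and put
\[
v_K(\delta)=\min_{\ell\text{ normalized}}\frac{|\{x\in K:\ell(x)>1-\delta\}|}{|K|},
\qquad
\Lambda_K(\delta)=\frac{\delta}{v_K(\delta)}.
\]

\begin{maintheorem}\label{thm:covering}
For every convex body $K$,
\begin{equation}\label{eq:main}
c_n\Lambda_K(\delta)\le N_K(\delta)\le C_n\Lambda_K(\delta)\log(1/\delta).
\end{equation}
The subfamily giving the upper bound also satisfies
\begin{equation}\label{eq:average}
\sum_{L\in\mathcal S}|L|\le C_n\Lambda_K(\delta)\Bigl|\bigcup_{L\in\mathcal S}L\Bigr|.
\end{equation}
The factor $\Lambda_K(\delta)$ in \eqref{eq:average} is optimal for every $K$ and $\delta$, already for families of translates.
\end{maintheorem}

Both ends of \eqref{eq:main} occur. We do not have a formula for $N_K$ valid for all $K$, but the next theorem gives its order for the standard classes of bodies. It contains \cite[Theorem~A]{Mu} as the case of the ball.

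\begin{maintheorem}\label{thm:log}
We have $N_K(\delta)\asymp_K\Lambda_K(\delta)\asymp_K\delta^{-\gamma}$, where
\begin{enumerate}
\item[(i)] $\gamma=\sigma$ if $\partial K$ is $C^{2,\beta}$ for some $0<\beta\le1$, or is $C^2$ with positive curvature;
\item[(ii)] $\gamma=(n-1)/\min\{p,2\}$ if $K$ is the unit ball of $\ell^p$, $1<p<\infty$;
\item[(iii)] $\gamma=n-1$ if $K$ is a polytope.
\end{enumerate}
On the other hand, the $C^{1,1}$ body $K=[-1,1]^n+B(0,1)$ has
\[
\Lambda_K(\delta)\asymp_n\delta^{-\sigma},\qquad N_K(\delta)\asymp_n\delta^{-\sigma}\log(1/\delta),
\]
and there is a $C^2$ body for which $\delta^\sigma N_K(\delta)\to\infty$ as $\delta\downarrow0$.
\end{maintheorem}

We use the selection of \cite[Lemma~2.1]{Mu}, which marks a point in each chosen set. Han and Lu \cite{HL} pack small balls about the midpoints of centers and marked points. We replace those balls by truncated cones over Macbeath regions, and the triangle inequality makes these cones disjoint for any gauge and any radii. This gives \eqref{eq:average}. Each chosen homothet through a fixed point then determines a chord of $K$. We sort the homothets by the depth of this chord, rather than by radius, and show that each dyadic depth contributes $O(\Lambda_K(\delta))$. The chords in nearly ellipsoidal caps contribute $O(\Lambda_K(\delta))$ over all depths together. For a $C^{2,\beta}$ body the remaining chords end at points of small curvature, and their contributions form a geometric series.

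Define the uncentered maximal operator of $K$ and its sharp Tauberian constant by
\[
\mathcal M_Kf(x)=\sup_{L\ni x}\frac1{|L|}\int_L|f|,
\qquad
\mathcal C_K(\alpha)=\sup_{0<|E|<\infty}\frac{|\{\mathcal M_K\mathbf 1_E>\alpha\}|}{|E|},
\]
where $L$ ranges over the homothets of $K$. As $\alpha\uparrow1$, the order of $\mathcal C_K(\alpha)-1$ is $(1-\alpha)^{1/n}$ for cubes, by Solyanik \cite{Sol}. For balls it is $(1-\alpha)^{2/(n+1)}$, as conjectured by Hagelstein and Parissis \cite{HP} and proved in \cite[Theorem~B]{Mu}. Huang \cite{Hu} has since settled the discrete and ergodic problems for balls. Estimate \eqref{eq:average} gives the answer for every body.

\begin{maintheorem}\label{thm:solyanik}
There is $\delta_n>0$ such that, for every convex body $K$,
\[
c_n\delta\le\mathcal C_K\bigl(1-v_K(\delta)\bigr)-1\le C_n\delta\qquad(0<\delta<\delta_n).
\]
\end{maintheorem}

Thus $\mathcal C_K(\alpha)-1\asymp_nv_K^{-1}(1-\alpha)$ for $\alpha$ near $1$. The Solyanik exponent is $2/(n+1)$ for all $C^{1,1}$ bodies, $p/(n+p-1)$ for $\ell^p$ balls with $1\le p\le2$, and $1/n$ for all polytopes.

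A weighted covering without any dilation determines the behavior at the other endpoint.

\begin{maintheorem}\label{thm:weak}
The best constant in the weak $(1,1)$ inequality for $\mathcal M_K$ is
\[
\frac{|K-K|}{|K|}=\lim_{\alpha\downarrow0}\alpha\,\mathcal C_K(\alpha).
\]
For symmetric bodies, including Euclidean balls, it equals $2^n$.
\end{maintheorem}

The lower bound here is the usual point mass example. For centered averages the upper bound is classical; compare Tempelman \cite{Te}. For uncentered balls Vitali's lemma gives $3^n$, and we have not found the sharp value in the literature.

The four theorems are proved in order in Sections~\ref{sec:covering}--\ref{sec:weak}.

\section{The covering theorem for convex bodies}\label{sec:covering}

All our statements are invariant under linear maps. By Minkowski's inclusion $-K\subset nK$ and John's theorem for $K\cap(-K)$, we may assume
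\begin{equation}\label{eq:position}
B(0,1)\subset K\subset B(0,R),\qquad R=n^{3/2}.
\end{equation}
Let $\|x\|=\inf\{t>0:x\in tK\}$. This gauge is subadditive and positively homogeneous, and $\|x\|\le|x|$. Normalized functionals have Euclidean norm $|\ell|\le1$. We abbreviate $\Lambda=\Lambda_K(\delta)$.

Every cap in the definition of $v_K(\delta)$ contains a ball of radius $\delta/2$. The cap at a point of $\partial K$ farthest from the origin lies in a spherical cap of volume at most $C_n\delta^{\sigma+1}$. Hence
\begin{equation}\label{eq:range}
c_n\delta^{-\sigma}\le\Lambda\le C_n\delta^{1-n}.
\end{equation}

\subsection{Selection of homothets}

The following is an abstract form of \cite[Lemma~2.1]{Mu}.

\begin{lemma}\label{lem:selection}
Given sets $A_k\subset A_k^*$, $1\le k\le m$, there are $S\subset\{1,\dots,m\}$ and points $w_i\in A_i$, $i\in S$, such that $\bigcup_kA_k\subset\bigcup_{i\in S}A_i^*$ and
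\begin{equation}\label{eq:witnesses}
w_i\notin A_j,\qquad w_j\notin A_i^*\qquad(i,j\in S,\ i<j).
\end{equation}
\end{lemma}

\begin{proof}
For $k=1,\dots,m$ in turn, put $k$ in $S$ exactly when $A_k$ has a point $w_k$ outside $\bigcup_{i\in S,\,i<k}A_i^*\cup\bigcup_{j>k}A_j$. This gives \eqref{eq:witnesses}. By induction, after step $k$ the original union lies in $\bigcup_{i\in S,\,i\le k}A_i^*\cup\bigcup_{j>k}A_j$.
\end{proof}

\subsection{An estimate for two homothets}

For $x\in\overline K$ and $s>0$, let
\[
M_s(x)=\{\xi:\|x+\xi\|<1+s,\ \|x-\xi\|<1+s\},
\qquad
a(x)=\delta^{-1}|M_{\delta/2}(x)|.
\]
The symmetric convex set $M_s(x)$ is the Macbeath region \cite{Ma} of $(1+s)K$ at $x$, translated to the origin. The next lemma is a version of known facts from \cite{BL,ELR}.

\begin{lemma}\label{lem:macbeath}
\textup{(a)} $\inf_{y\in\partial K}a(y)\asymp_n1/\Lambda$.

\textup{(b)} If $x+\frac12M_s(x)$ meets $x'+\frac12M_s(x')$, then $M_s(x')\subset3M_s(x)$ and $x'-x\in2M_s(x)$.
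\end{lemma}

\begin{proof}
(a) Let $y\in\partial K$ and $L=(1+\delta/2)K-y$, so that $M_{\delta/2}(y)=L\cap(-L)$. Let $b$ be the centroid of the polar body $L^\circ$. By Minkowski's inclusion, for each $\xi\in L^\circ$ there is $\xi'\in L^\circ$ with $-\xi=n\xi'-(n+1)b$. If $z\in L$ and $b\cdot z\ge0$, then $-\xi\cdot z<n$ for all such $\xi$, and so $-z/n\in L$. Thus $M_{\delta/2}(y)\supset n^{-1}(L\cap\{\ell\ge0\})$ for some normalized $\ell$. Since $\ell(y)/(1+\delta/2)\le1-\delta/3$,
\[
|M_{\delta/2}(y)|\ge n^{-n}|K\cap\{\ell>1-\delta/3\}|\ge(3n)^{-n}v_K(\delta)|K|.
\]
In the last step we contracted the cap of width $\delta$ toward a point of $\overline K$ where $\ell=1$.

Conversely, let $\ell$ realize $v_K(\delta)$, and take $y\in\partial K$ with $\ell(y)=1$. Then $|\ell(\xi)|<\delta/2$ on $M_{\delta/2}(y)$. So $(y+M_{\delta/2}(y))/(1+\delta/2)$ lies in the minimal cap, and $a(y)\le C_n/\Lambda$.

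(b) Write $x+\xi/2=x'+\xi'/2$ with $\xi\in M_s(x)$ and $\xi'\in M_s(x')$. For $\zeta\in M_s(x')$,
\[
x\pm\zeta/3=\tfrac13\bigl[(x'\pm\zeta)+(x'+\xi')+(x-\xi)\bigr]\in(1+s)K.
\]
This is the first claim. The second follows from $x'-x=(\xi-\xi')/2$.
\end{proof}

Consider homothets $K_i=c_i+r_iK$ with marked points $w_i=c_i+r_iy_i$, where $y_i\in\overline K$. Put
\[
e_{ij}=\|w_j-c_i\|-r_i,\qquad P_i=w_i+r_iP(y_i),
\]
where
\[
P(y)=\{t(\xi-y):\xi\in M_{\delta/2}(y),\ 1/4<t<1/3\}.
\]

\begin{lemma}\label{lem:cones}
We have $P_i\subset K_i$. The sets $P_i$ and $P_j$ are disjoint whenever
\begin{equation}\label{eq:excess}
e_{ij}+e_{ji}\ge\delta\max\{r_i,r_j\}.
\end{equation}
Moreover $|P(y)|\ge c_na(y)$ for $y\in\partial K$, and $|P(y)|\ge c_n/\Lambda$ for all $y\in\overline K$.
\end{lemma}

\begin{proof}
The point $y+t(\xi-y)=(1-2t)y+t(y+\xi)$ has gauge at most $1-t+t\delta/2<1$, so $P_i\subset K_i$. A common point of $P_i$ and $P_j$ can be written as $w_i+t_i(\xi_i-y_i)=w_j+t_j(\xi_j-y_j)$ with $0<t_i<r_i/3$ and $0<t_j<r_j/3$. Then
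\[
w_j-c_i=(r_i-2t_i)y_i+t_i(y_i+\xi_i)+t_j(y_j-\xi_j),
\]
so $e_{ij}\le t_j-t_i+\frac\delta2(t_i+t_j)$. Adding the corresponding bound for $e_{ji}$ contradicts \eqref{eq:excess}.

Let $y\in\partial K$, and take a normalized $\ell$ with $\ell(y)=1$. By Fubini's theorem, some section $M_{\delta/2}(y)\cap\{\ell=\tau\}$ with $|\tau|<\delta/2$ has area at least $|\ell|a(y)$. Its translate by $-y$ lies in a hyperplane at distance at least $3/(4|\ell|)$ from the origin. The set $P(y)$ contains a truncated cone over this translate, of volume at least $\frac3{4n}(3^{-n}-4^{-n})a(y)$.

If $\rho=\|y\|\ge1/2$, then $P(y)\supset\rho P(y/\rho)$, and the last assertion follows from Lemma~\ref{lem:macbeath}(a). If $\|y\|<1/2$, it follows from $B(0,1/2)\subset M_{\delta/2}(y)$ and \eqref{eq:range}.
\end{proof}

\subsection{Homothets with a common point}\label{sec:common}

List $\mathcal F$ by nonincreasing radius, and apply Lemma~\ref{lem:selection} to the pairs $L\subset(1+\delta)L$. The resulting subfamily $\mathcal S$ satisfies \eqref{eq:covering} and
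\begin{equation}\label{eq:onesided}
e_{ij}\ge\delta r_i,\qquad e_{ji}\ge0\qquad(i<j).
\end{equation}

Fix a point of $\bigcup\mathcal S$, and translate the family so that this point is the origin. Let $I$ index the members of $\mathcal S$ containing the origin, except the first one. We must bound $\#I$. We make two reductions, both used for balls in \cite{Mu}.

First, $w_i\ne0$ for $i\in I$, since $w_i$ lies outside the omitted member. Move $w_i$ outward along its ray from the origin until it reaches $\partial K_i$. It cannot enter a convex set containing the origin, so \eqref{eq:onesided} persists on $I$. We may now write
\[
K_i=r_i(K-o_i),\qquad w_i=r_i(y_i-o_i),\qquad o_i\in K,\quad y_i\in\partial K.
\]

Second, extend the segment from $y_i$ through $o_i$ to a chord $[y_i,o_i']$ of $\overline K$. Call $1-\|x\|$ the \emph{depth} of $x$. Let $I_0$ consist of those $i$ for which the midpoint of this chord has depth at most $\delta$. For $i\notin I_0$, replace $o_i$ by $o_i'$, and replace $r_i$ by the radius $r_i'<r_i$ that keeps $w_i$ fixed. The center moves by $(r_i-r_i')y_i$, so no $e_{ij}$ decreases, by the triangle inequality. We drop the primes. All distinct $i,j\in I$ still satisfy $e_{ij}\ge0$ and \eqref{eq:excess}.

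Set
\[
d_i=y_i-o_i,\qquad m_i=\tfrac12(o_i+y_i),\qquad s_i=1-\|m_i\|,
\]
and note that
\begin{equation}\label{eq:eij}
\|o_i+(r_j/r_i)d_j\|=1+e_{ij}/r_i.
\end{equation}
Put $h_0=\delta$. For $k\ge1$, put $h_k=2^{k-1}\delta$ and $I_k=\{i\in I\setminus I_0:h_k<s_i\le2h_k\}$. The \emph{levels} $I_k$ with $h_k<1$ partition $I$, and there are $O(\log(1/\delta))$ of them. For $i,j\in I_k$,
\begin{equation}\label{eq:level}
s_i\le2h_k,\qquad\text{and}\qquad s_i+e_{ij}/r_i\ge h_k\quad\text{if }r_j<r_i.
\end{equation}
This is clear for $k\ge1$. For $k=0$ the second bound follows from \eqref{eq:onesided}. The first holds because a nonnegative concave function on a segment is at most twice its value at the midpoint.

\begin{lemma}\label{lem:level}
Let $I'\subset I_k$ and $h=h_k<1$. There is $J\subset I'$ such that the sets $G_j=m_j+\frac12M_h(m_j)$, $j\in J$, are disjoint subsets of $\Sigma_h=\{x:1-5h<\|x\|<1+h\}$ and
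\begin{equation}\label{eq:levelsum}
\sum_{i\in I'}a(y_i)\le\frac{C_n}h\sum_{j\in J}|G_j|.
\end{equation}
In particular, $\sum_{i\in I_k}a(y_i)\le C_n$.
\end{lemma}

\begin{proof}
For $i\in I'$ define
\[
T_i=\{bd_i-y_i+\xi:3<b<4,\ \xi\in M_{\delta/2}(y_i)\},\qquad T_i^*=T_i+B(0,h/2).
\]

\smallskip\noindent\textit{Comparable radii.}
Let $I'_l=\{i\in I':2^l\le r_i<2^{l+1}\}$. For $i\in I'_l$ we have $2^{-l}P_i\subset\bigcup_{1/4<t<1}tT_i$. Since $T_i\subset B(0,C_n)$, this union lies in $\bigcup_{t\in\Theta}tT_i^*$ for a fixed set $\Theta\subset[1/4,1]$ of at most $C_n/h$ points. By Lemma~\ref{lem:cones},
\begin{equation}\label{eq:onescale}
\sum_{i\in I'_l}a(y_i)\le C_n2^{-ln}\Bigl|\bigcup_{i\in I'_l}P_i\Bigr|\le\frac{C_n}h\Bigl|\bigcup_{i\in I'_l}T_i^*\Bigr|.
\end{equation}

\smallskip\noindent\textit{Separated radii.}
Suppose $r_j\le r_i/2$. Take $z_i=b_id_i-y_i+\xi_i\in T_i$ and $z_j=b_jd_j-y_j+\xi_j\in T_j$. With $\mu=r_j/(r_ib_j)\le1/6$, we have the identity
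\begin{align*}
o_i+(r_j/r_i)d_j={}&\bigl(1-\mu(b_i+1)\bigr)o_i+\mu(b_i-3)y_i+2\mu m_i\\
&+\mu(y_i+\xi_i)+\mu(y_j-\xi_j)+\mu(z_j-z_i).
\end{align*}
The first five coefficients are nonnegative and sum to $1$. Hence \eqref{eq:eij} gives
\[
e_{ij}/r_i\le\mu\bigl(\delta-2s_i+|z_j-z_i|\bigr).
\]
By \eqref{eq:level}, $|z_j-z_i|\ge2h-\delta\ge h$. Thus $T_i^*\cap T_j^*=\varnothing$. Summing \eqref{eq:onescale} over even and odd $l$ separately, we obtain
\begin{equation}\label{eq:allscales}
\sum_{i\in I'}a(y_i)\le\frac{C_n}h\Bigl|\bigcup_{i\in I'}T_i^*\Bigr|.
\end{equation}

\smallskip\noindent\textit{The volume of the union.}
The set $M_h(m_i)$ contains $d_i/2$, $\frac12M_{\delta/2}(y_i)$ and $B(0,h)$. Since $y_i-bd_i=m_i-(2b-1)d_i/2$, it follows that $-T_i^*\subset m_i+10M_h(m_i)$. Choose a maximal $J\subset I'$ for which the $G_j$ are disjoint. By Lemma~\ref{lem:macbeath}(b), each $-T_i^*$ lies in $m_j+32M_h(m_j)$ for some $j\in J$. So \eqref{eq:allscales} implies \eqref{eq:levelsum}.

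Finally, $\xi\in M_h(m_j)$ implies $\|m_j+\xi\|\ge2\|m_j\|-\|m_j-\xi\|>1-5h$. Thus $G_j\subset\Sigma_h$, and $|\Sigma_h|\le C_nh$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:covering}}

\begin{proof}
Take $\mathcal S$ as in Section~\ref{sec:common}, with its original marked points. By \eqref{eq:onesided} and Lemma~\ref{lem:cones}, its members contain disjoint sets $P_i$ with $|P_i|\ge c_n|K_i|/\Lambda$. This proves \eqref{eq:average}. Lemmas~\ref{lem:macbeath}(a) and~\ref{lem:level} give $\#I_k\le C_n\Lambda$ for each level. Hence the multiplicity $1+\#I$ is at most $C_n\Lambda\log(1/\delta)$. Proposition~\ref{prop:lower} supplies the lower bound in \eqref{eq:main} and the optimality of \eqref{eq:average}.
\end{proof}

\begin{proposition}\label{prop:lower}
There is a family of at least $c_n\Lambda$ translates of $K$, all containing the origin and contained in $B(0,R+1)$, for which no proper subfamily satisfies \eqref{eq:covering}.
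\end{proposition}

\begin{proof}
Let $\ell$ realize $v_K(\delta)$. Choose $y\in K$ with $\ell(y)=1-\delta^2$, and set $D=((1+\delta)K-y)\cap\ker\ell$. The dilate by $1+\delta$ of the minimal cap has base $y+D$ and height at least $\delta$. Comparison with an inscribed cone shows that $D$ has area at most $C_n/\Lambda$.

Take a maximal set $\{c_1,\dots,c_N\}\subset B(0,1)\cap\ker\ell$ with $c_i-c_j\notin D$ for $i\ne j$. It is finite because $D$ is a neighborhood of $0$ in $\ker\ell$. The sets $c_i+(D\cup(-D))$ cover $B(0,1)\cap\ker\ell$, so $N\ge c_n\Lambda$. The translate $c_i+K$ contains $0$ and $c_i+y$, and the latter point lies in no $c_j+(1+\delta)K$ with $j\ne i$.
\end{proof}

\section{The logarithmic factor}\label{sec:log}

\subsection{Chords in nearly ellipsoidal caps}

We keep the notation of Section~\ref{sec:common} and put $\Phi(x)=\frac12\|x\|^2$. Wherever $\Phi$ is $C^2$, homogeneity gives
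\begin{equation}\label{eq:euler}
D^2\Phi(x)x=\nabla\Phi(x),\qquad D^2\Phi(x)x\cdot x=\|x\|^2.
\end{equation}
Call $i\in I\setminus I_0$ \emph{round} if $s_i\le10^{-5}$, the matrix $H_i=D^2\Phi(y_i)$ exists and is positive definite, and $\Phi$ is $C^2$ with $H_i/2\le D^2\Phi\le2H_i$ on the ellipsoid
\begin{equation}\label{eq:ellipsoid}
\{x:H_i(x-y_i)\cdot(x-y_i)<800s_i\}.
\end{equation}
No bound on the eccentricity of $H_i$ is imposed.

\begin{proposition}\label{prop:round}
For every convex body, $\sum_{i\text{ round}}a(y_i)\le C_n$.
\end{proposition}

\begin{proof}
Among the matrices $H_i$ of round indices, choose a maximal set $\mathcal Q$ in which no two distinct members satisfy $Q/2\le Q'\le2Q$. Assign to each round $i$ some $Q\in\mathcal Q$ with $H_i/2\le Q\le2H_i$. For every positive definite $A$,
\begin{equation}\label{eq:net}
\#\{Q\in\mathcal Q:A/4\le Q\le4A\}\le C_n.
\end{equation}
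Indeed, after a congruence taking $A$ to the identity, these matrices have norm at most $4$ and are $1/8$-separated.

When working with the indices assigned to $Q$, we use linear coordinates in which $Q$ is the identity. This preserves gauges and ratios of volumes, and we shall not use \eqref{eq:position} in these coordinates. Put $\varepsilon_i=|d_i|$ and $u_i=d_i/\varepsilon_i$. Split the indices assigned to $Q$ into at most $C_n$ \emph{classes}, within each of which $|u_i-u_j|\le1/64$.

On $W_i=B(y_i,20\sqrt{s_i})$, the eigenvalues of $D^2\Phi$ lie in $[1/4,4]$. By \eqref{eq:euler}, $|x|/2\le\|x\|\le2|x|$ and $|\nabla\Phi(x)|\le2\|x\|$ there. In particular $0\notin W_i$, and the gauge is $2$-Lipschitz on $W_i$.

\smallskip\noindent\textit{The size of a chord.}
We claim that
\begin{equation}\label{eq:size}
\sqrt{s_i}\le\varepsilon_i\le8\sqrt{s_i},\qquad M_{s_i}(m_i)\subset B(0,4\sqrt{s_i}).
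\end{equation}
Both $o_i$ and $y_i$ lie on $\partial K$, so the convex function $f(t)=\Phi(y_i-td_i)$ satisfies
\[
\int_0^1\min\{t,1-t\}\,df'(t)=f(0)+f(1)-2f(\tfrac12)=1-(1-s_i)^2\in[s_i,2s_i].
\]
With $t_0=\min\{1/2,20\sqrt{s_i}/\varepsilon_i\}$, the integral is at least $(\varepsilon_it_0)^2/8$. This forces $t_0=1/2$ and $\varepsilon_i\le8\sqrt{s_i}$. The chord therefore lies in $W_i$, and the integral is at most $\varepsilon_i^2$. Next, if $|\xi|=4\sqrt{s_i}$, then
\[
\Phi(m_i+\xi)+\Phi(m_i-\xi)-2\Phi(m_i)\ge|\xi|^2/4=(1+s_i)^2-(1-s_i)^2,
\]
so $\xi\notin M_{s_i}(m_i)$. Since this set is convex and contains $0$, \eqref{eq:size} follows.

Define
\[
Z_i=B\Bigl(o_i+\frac{d_i}{80},\frac{\varepsilon_i}{80\cdot64}\Bigr),\qquad
F_i=K\cap\{tx:t>0,\ x\in Z_i\}.
\]
We have $Z_i\subset W_i\subset B(0,3)$, and $F_i$ contains the part of the cone over $Z_i$ lying in $B(0,1/2)$. For $x\in Z_i$, we have $|x-o_i|\le\varepsilon_i/40$, and hence $\|x\|$ is within $\varepsilon_i/20$ of $1$. Writing $\hat x=x/\|x\|$ and using $|\hat x|\le2$, we conclude that
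\begin{equation}\label{eq:F}
|F_i|\ge c_ns_i^\sigma,\qquad|\hat x-o_i|\le\varepsilon_i/8\quad(x\in F_i).
\end{equation}

\smallskip\noindent\textit{Intersecting cones have comparable depths.}
Let $i\ne j$ be in the same class, with $\varepsilon_i\ge\varepsilon_j$ and $F_i\cap F_j\ne\varnothing$. Choose $x_i\in Z_i$ and $x_j\in Z_j$ on one ray from the origin. Then $\nabla\Phi(x_i)=\kappa\nabla\Phi(x_j)$ for some $\kappa\in[1/2,2]$.

Since $\Phi(o_j)=\Phi(y_j)$, Taylor's formula gives $\nabla\Phi(o_j)\cdot u_j\le-\varepsilon_j/8$. Also $|\nabla\Phi(x_j)-\nabla\Phi(o_j)|\le4|x_j-o_j|\le\varepsilon_j/16$. Hence
\[
\nabla\Phi(x_i)\cdot u_j\le-\varepsilon_j/32.
\]
On the other hand, $x_i-o_i=\frac{\varepsilon_i}{80}(u_j+\zeta)$ with $|\zeta|\le1/32$, so
\[
\bigl(\nabla\Phi(x_i)-\nabla\Phi(o_i)\bigr)\cdot u_j\ge\frac{\varepsilon_i}{80}\Bigl(\frac14-\frac4{32}\Bigr)=\frac{\varepsilon_i}{640}.
\]
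Thus $\nabla\Phi(o_i)\cdot u_j\le-(\varepsilon_i+\varepsilon_j)/640$. The same argument gives this bound for $\nabla\Phi(o_j)\cdot u_i$.

By \eqref{eq:F}, $|o_i-o_j|\le\varepsilon_i/4$. For $0<t\le\varepsilon_i/1280$, the segments $[o_i,o_i+tu_j]$ and $[o_j,o_j+tu_i]$ therefore lie in $W_i$. At $o_i+tu_j$ and $o_j+tu_i$ we obtain
\[
\Phi\le\tfrac12-t(\varepsilon_i+\varepsilon_j)/640+2t^2<\tfrac12,
\]
so both points belong to $K$. Since $e_{ij},e_{ji}\ge0$, formula \eqref{eq:eij} shows that $r_j\varepsilon_j/r_i$ and $r_i\varepsilon_i/r_j$ both exceed $\varepsilon_i/1280$. Multiplying gives $\varepsilon_i<1280^2\varepsilon_j$. By \eqref{eq:size}, the levels of $i$ and $j$ differ by at most an absolute constant.

\smallskip\noindent\textit{Summation.}
For each $k\ge1$, apply Lemma~\ref{lem:level} in the original coordinates to the round indices of $I_k$, obtaining $J_k$. Then
\[
\sum_{i\text{ round}}a(y_i)\le C_n\int_K\Gamma,
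\qquad
\Gamma=\sum_{k\ge1}\sum_{j\in J_k}\frac{|G_j|}{h_k|F_j|}\mathbf 1_{F_j}.
\]
It remains to prove $\Gamma(x)\le C_n$. The Hessian of $\Phi$ is constant along rays, so $x\in F_j$ implies $Q/4\le D^2\Phi(x)\le4Q$ for the matrix $Q$ assigned to $j$. By \eqref{eq:net}, at most $C_n$ classes contribute at $x$. By the previous step, each contributes through a bounded number of levels.

Fix one class and one level, and put $h=h_k$. In the coordinates of this class, \eqref{eq:size} and \eqref{eq:F} show that the disjoint sets $G_j$ with $x\in F_j$ lie in $B(\hat x,10\sqrt h)\cap\Sigma_h$. Here $1/2\le|\hat x|\le2$ and $h\le10^{-5}$. The ball subtends a solid angle of at most $C_nh^\sigma$, and $\Sigma_h$ meets each ray in an interval of logarithmic length $O(h)$. So $\sum|G_j|\le C_nh^{\sigma+1}$. Since $|F_j|\ge c_nh^\sigma$, the contribution is at most $C_n$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:log}}

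\begin{proof}
The constants $c,C$ may now depend on $K$. In (i)--(iii), the bound $N_K(\delta)\ge c\Lambda$ comes from Theorem~\ref{thm:covering}. By Lemma~\ref{lem:macbeath}(a), any set of indices with $\sum a(y_i)\le C$ has at most $C\Lambda$ elements.

For $y\in\partial K$, the set $M_{\delta/2}(y)$ contains $\pm\delta y/4$. If it also contains $n-1$ vectors tangent to $\partial K$ at $y$ which span a parallelepiped of area $V$, then convexity gives $a(y)\ge cV$. We use this repeatedly.

\smallskip\noindent\textit{Smooth bodies.}
Away from the origin, $\Phi$ is as regular as $\partial K$. If $\partial K$ is $C^{1,1}$, then $M_{\delta/2}(y)$ contains all tangent vectors of length $c\sqrt\delta$. Thus $a(y)\ge c\delta^\sigma$, and $\Lambda\asymp_K\delta^{-\sigma}$ by \eqref{eq:range}. By Lemma~\ref{lem:level} and Proposition~\ref{prop:round}, it suffices in (i) to count the indices outside $I_0$ that are not round.

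If $\partial K$ is $C^2$ with positive curvature, then $D^2\Phi$ is positive definite and uniformly continuous near $\partial K$. The indices in question have $s_i\ge c$ and so occupy at most $C$ levels. Lemma~\ref{lem:level} finishes this case.

Now let $\partial K$ be $C^{2,\beta}$, and put $\theta=\beta/(2+\beta)$. Let $\kappa_i\le C$ be the minimum of $H_iv\cdot v$ over unit tangent vectors at $y_i$, attained at $v_i$. By \eqref{eq:euler}, $y_i$ has $H_i$-length one and is $H_i$-orthogonal to the tangent space. Hence $H_i\ge c\kappa_i\mathrm{Id}$.

Suppose $\kappa_i\ge As_i^\theta$, where $A=A(K)$ is large. Then $s_i\le10^{-5}$, and the ellipsoid \eqref{eq:ellipsoid} lies within distance $C(s_i/\kappa_i)^{1/2}\le1/2$ of $y_i$. On it,
\[
|D^2\Phi-H_i|\le C(s_i/\kappa_i)^{\beta/2}\le Cs_i^\theta\le C\kappa_i/A,
\]
so $i$ is round. Consequently, if $k\ge1$ and $i\in I_k$ is not round, then $\kappa_i\le Ch_k^\theta$. Put $t=c\delta^{1/2}h_k^{-\theta/2}$ with $c$ small. Since $h_k\ge\delta$, we have $t\le c\delta^{1/(2+\beta)}$, and
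\[
\Phi(y_i\pm tv_i)\le\tfrac12+\tfrac12\kappa_it^2+Ct^{2+\beta}<\tfrac12(1+\delta).
\]
Thus $tv_i\in M_{\delta/2}(y_i)$, and $a(y_i)\ge c\delta^\sigma h_k^{-\theta/2}$. By Lemma~\ref{lem:level}, there are at most $C\delta^{-\sigma}h_k^{\theta/2}$ such indices in $I_k$. Summing over $h_k<1$ proves (i).

\smallskip\noindent\textit{The $\ell^p$ balls.}
The case $p\ge2$ follows from (i), so let $1<p<2$. The dilation needed for \eqref{eq:position} affects only constants, and we ignore it. For $y\in\partial K$, let $\rho(y)$ be the second largest absolute value of a coordinate. Order the coordinates by decreasing absolute value. The tangent space then has a basis $v_l=\mathbf e_l-\chi_l\mathbf e_1$, $2\le l\le n$, with $|\chi_l|\le1$. The first order Taylor remainder of $|b+t|^p$ at $t=0$ is at most $C\min\{|t|^p,|b|^{p-2}t^2\}$. Hence
\[
\|y\pm tv_l\|^p\le1+C|t|^p,\qquad\|y\pm tv_2\|^p\le1+C\rho(y)^{p-2}t^2,
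\]
and
\begin{equation}\label{eq:lp}
a(y)\ge c\,\delta^{(n-2)/p}\max\bigl\{\delta^{1/p},\ \delta^{1/2}\rho(y)^{1-p/2}\bigr\}.
\end{equation}
The cap $K\cap\{x_1>1-\delta\}$ has volume at most $C\delta^{1+(n-1)/p}$. Therefore $\Lambda\asymp_K\delta^{-(n-1)/p}$.

If $\rho(y_i)\ge\sqrt\delta$, then \eqref{eq:lp} gives $a(y_i)\ge c\delta^{-\eta}/\Lambda$ with $\eta=(2-p)^2/(4p)>0$. Over all levels there are at most $C\Lambda\delta^\eta\log(1/\delta)\le C\Lambda$ such indices.

Every remaining $y_i$ lies within $C\sqrt\delta$ of some $\pm\mathbf e_l$. Apply Lemma~\ref{lem:level} to the remaining indices of $I_k$, with $h=h_k$. For $q=p/(p-1)>2$, Clarkson's inequality \cite{Cl} states that
\[
\|m\|^q+\|\xi\|^q\le\bigl(\tfrac12\|m+\xi\|^p+\tfrac12\|m-\xi\|^p\bigr)^{q/p}.
\]
It gives $M_h(m_j)\subset B(0,Ch^{1/q})$. Since $y_j-m_j\in M_h(m_j)$, the sets $G_j$ lie in the part of $\Sigma_h$ within $Ch^{1/q}$ of the points $\pm\mathbf e_l$. The right side of \eqref{eq:levelsum} is thus at most $Ch_k^{(n-1)/q}$. Summing over $k$ proves (ii).

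\smallskip\noindent\textit{Polytopes.}
Write $K=\{x:\ell_k(x)<1,\ 1\le k\le m\}$ with each $\ell_k$ normalized. A functional maximized only at a vertex cuts off a cap of volume at most $C\delta^n$. So $\Lambda\asymp_K\delta^{1-n}$ by \eqref{eq:range}.

Here we select differently. List the members $K_i=c_i+r_iK$ of $\mathcal F$ by nonincreasing radius. Let $g_i$ be the power of two in $(\delta r_i/4,\delta r_i/2]$. Round $\ell_k(c_i)+r_i$ up to a multiple $b_{ik}$ of $g_i$, and set $A_i=\{x:\ell_k(x)<b_{ik}\text{ for all }k\}$. Then
\[
K_i\subset A_i,\qquad A_i+B(0,g_i)\subset A_i^*:=(1+\delta)K_i.
\]
Apply Lemma~\ref{lem:selection} to these pairs. The chosen $K_i$ satisfy \eqref{eq:covering}.

Fix $x$, and consider the chosen $K_i$ containing $x$, except the first. Write $w_i=x+\rho_iu_i$ with $|u_i|=1$. By \eqref{eq:witnesses}, $\rho_i\ge g_i$. Thus $2^{l-1}g_i\le\rho_i<2^lg_i$ for some $l\ge1$ with $2^l\le C_n/\delta$. Split the indices with a given $l$ into at most $C_n2^{l(n-1)}$ groups, within each of which $|u_i-u_j|\le2^{-l}$. It suffices to show that a group has at most $3^m$ members, since summation over $l$ then gives $N_K(\delta)\le C_n3^m\delta^{1-n}$.

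Let $i<j$ be in one group. If $\rho_j\le\rho_i$, then $x+\rho_ju_i$ lies in $A_i$, at distance less than $g_j\le g_i$ from $w_j$. This contradicts $w_j\notin A_i^*$. So $\rho_i<\rho_j$, which forces $g_i<2g_j$. Hence the group has a common mesh $g$. Define $\nu(z)\in\mathbb Z^m$ by
\[
\nu(z)_k=\bigl\lfloor g^{-1}\max\{\ell_k(z),\ell_k(x)\}\bigr\rfloor.
\]
Since $x\in A_j$, we have $z\in A_j$ exactly when $\nu(z)_k<b_{jk}/g$ for all $k$.

Fix one direction $u$ from the group. Each coordinate of $\nu(x+\rho u)$ is nondecreasing in $\rho\ge0$, and $\nu(w_i)-\nu(x+\rho_iu)\in\{-1,0,1\}^m$. If $i<j$ gave the same difference, then $\nu(w_i)\le\nu(w_j)$ coordinatewise, and so $w_i\in A_j$. This is excluded by \eqref{eq:witnesses}, and (iii) follows.

\smallskip\noindent\textit{The counterexamples.}
We showed above that $\Lambda\asymp_K\delta^{-\sigma}$ for $C^{1,1}$ bodies. In Proposition~\ref{prop:log} below, $\omega\equiv2$ gives the rounded cube, and \eqref{eq:main} gives the matching upper bound. Taking $\omega(t)=1/\log\log(1/t)$ near $0$ gives the $C^2$ example.
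\end{proof}

\begin{proposition}\label{prop:log}
Let $\omega:(0,\infty)\to(0,2]$ be continuous and nondecreasing, with $\omega(t)\ge t$ near $0$. Let $\psi$ be the even $C^1$ function that vanishes on $[-1,1]$ and satisfies $\psi''(1+t)=\omega(t)$ for $t>0$. The body $K=\{x:\sum_k\psi(x_k)<1\}$ is $C^{1,1}$, and it is $C^2$ if $\omega(0+)=0$. For all small $\delta$,
\[
N_K(\delta)\ge c_K\,\omega(\delta^{1/4})^\sigma\,\delta^{-\sigma}\log(1/\delta).
\]
\end{proposition}

\begin{proof}
The regularity follows from that of $\psi$. Subscripts in this proof denote coordinates. Put $\theta=\delta^{1/4}$, and take $y=(1+2\theta,\dots,1+2\theta,y_n)\in\partial K$ with $y_n>1$. The tangent space at $y$ is $\{\xi:\xi_n=-\chi\sum_{k<n}\xi_k\}$, where $0<\chi=\psi'(1+2\theta)/\psi'(y_n)\le C\theta$.

If $\xi$ is tangent and $y+\xi\in(1+\delta)\overline K$, then
\[
\sum_k\bigl[\psi(y_k+\xi_k)-\psi(y_k)-\psi'(y_k)\xi_k\bigr]\le C\delta.
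\]
All terms are nonnegative, and for $k<n$ the $k$th is at least $\frac12\omega(\theta)\min\{|\xi_k|,\theta\}^2$. Since $\omega(\theta)\theta^2\ge\delta^{3/4}$, for small $\delta$ we get
\begin{equation}\label{eq:tangent}
\max_{k<n}|\xi_k|\le\lambda:=C\bigl(\delta/\omega(\theta)\bigr)^{1/2}<1/8.
\end{equation}

There are at least $c\log(1/\delta)$ radii $r=4^{-j}$ in $[n\chi,1]$. For each of them, take a grid of mesh $2\lambda r$ in $[r/2,r]^{n-1}$ with at least $c\lambda^{1-n}$ points. Complete each grid point to $z\in\mathbb R^n$ by setting $z_n=\chi(n-\sum_{k<n}z_k)\in(0,r]$, and put $K_z=z+r(K-y)$. The first $n-1$ coordinates of $y-z/r$ lie in $[0,1]$, and the last lies in $(0,y_n)$. Thus $y-z/r\in K$, that is, $0\in K_z$.

Let $z\ne z'$ be two of these points, with radii $r,r'$. Their difference is tangent at $y$, and $\max_{k<n}|z_k-z_k'|>\lambda\max\{r,r'\}$. By \eqref{eq:tangent}, $z$ lies outside the closure of $(1+\delta)K_{z'}$. Since $z\in\partial K_z$, the points of $K_z$ close to $z$ lie in no other dilate. Every $K_z$ must therefore be chosen, and the multiplicity at the origin is at least $c\lambda^{1-n}\log(1/\delta)$.
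\end{proof}

\section{Solyanik estimates for convex bodies}\label{sec:solyanik}

\subsection{Dilating a union of homothets}

For Euclidean balls the next lemma is \cite[Lemma~3.1]{Mu}, where it is traced to Csik\'os and Dall'Ara. For a general gauge we use star-shaped cells, as in Kneser's work on parallel sets \cite{Kn}.

\begin{lemma}\label{lem:dilation}
For finitely many homothets $K_j=c_j+r_jK$ and $t\ge1$, we have $|\bigcup_jtK_j|\le t^n|\bigcup_jK_j|$.
\end{lemma}

\begin{proof}
Partition $\bigcup_jtK_j$ into cells $V_j\subset tK_j$ by sending $x$ to the first index that minimizes $\|x-c_j\|-tr_j$. Let $x\in V_j$ and $x'\in[c_j,x]$. In passing from $x$ to $x'$, the $j$th function decreases by exactly $\|x-x'\|$, and no other decreases by more. So $x'\in V_j$. Hence $c_j+(V_j-c_j)/t\subset V_j\cap K_j$, and we sum the volumes.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:solyanik}}

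\begin{proof}
Put $\alpha=1-v_K(\delta)$. For the upper bound we argue as in \cite[Section~3]{Mu}, with \eqref{eq:average} in place of a pointwise estimate. Let $F\subset\{\mathcal M_K\mathbf 1_E>\alpha\}$ be compact. Cover it by finitely many homothets $L$ with $|L\setminus E|<v_K(\delta)|L|$. Choose $\mathcal S$ by Theorem~\ref{thm:covering}, and let $U=\bigcup\mathcal S$. Then
\[
|U|-|E|\le v_K(\delta)\sum_{L\in\mathcal S}|L|\le C_n\delta|U|.
\]
If $C_n\delta\le1/2$, Lemma~\ref{lem:dilation} gives $|F|\le(1+\delta)^n(1-C_n\delta)^{-1}|E|$. The upper bound follows by inner regularity.

The lower bound adapts the slab example \cite[Example~1]{HP}. Assume \eqref{eq:position}, let $\ell$ realize $v_K(\delta)$, and put $E=B(0,R+1)\cap\{\ell<1-\delta\}$. The set $X=B(0,1)\cap\{-\delta/2<\ell<0\}$ has measure at least $c_n\delta$. For $x\in X$ we have $|(x+K)\setminus E|<v_K(\delta)|K|$. Choose $y\in K$ with $\ell(y)=1-\delta/2$. Then $\{\mathcal M_K\mathbf 1_E>\alpha\}$ contains both $y+X$ and the open set $E$, and these sets are disjoint. Since $|E|\le C_n$, the lower bound follows.
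\end{proof}

\section{The weak type constant}\label{sec:weak}

\begin{proof}[Proof of Theorem~\ref{thm:weak}]
Put $A=|K-K|/|K|$. Given finitely many homothets $K_i=c_i+r_iK$ with nonincreasing radii, let $V_i=K_i\setminus\bigcup_{j<i}K_j$. We claim that
\begin{equation}\label{eq:weighted}
\sum_i\frac{|V_i|}{|K_i|}\mathbf 1_{K_i}(x)\le A\qquad(x\in\mathbb R^n).
\end{equation}
Indeed, the sets $(V_i-x)/r_i$ with $x\in K_i$ lie in $K-K$. They are disjoint: if $i<j$ and $x+r_i\xi\in V_i$, then $x+r_j\xi\in K_i$ by convexity, so $x+r_j\xi\notin V_j$. Comparing volumes proves \eqref{eq:weighted}.

Cover a compact set $F\subset\{\mathcal M_Kf>\lambda\}$ by finitely many homothets on which $|f|$ has average greater than $\lambda$. By \eqref{eq:weighted},
\[
|F|\le\sum_i|V_i|\le\frac1\lambda\sum_i\frac{|V_i|}{|K_i|}\int_{K_i}|f|\le\frac A\lambda\int|f|.
\]
So the weak $(1,1)$ constant is at most $A$. It is also at least $\alpha\,\mathcal C_K(\alpha)$ for every $\alpha\in(0,1)$.

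Finally, let $\alpha^{1/n}<\varepsilon<1$ and $E=\varepsilon K$. Each translate $K-z$ with $z\in(1-\varepsilon)K$ contains $E$. Hence $\mathcal M_K\mathbf 1_E>\alpha$ on $(1-\varepsilon)(K-K)$. Letting $\varepsilon\downarrow\alpha^{1/n}$ gives $\alpha\,\mathcal C_K(\alpha)\ge(1-\alpha^{1/n})^nA$, and the right side tends to $A$ as $\alpha\downarrow0$.
\end{proof}

\end{document}
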